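\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{\partial}
\newcommand{\HH}{\tilde H}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\family}{\mathcal F}
\newcommand{\Up}{{\uparrow}}
\newcommand{\lsg}{\bar\sigma}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Short proofs of the simplicial matrix-tree theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Simplicial Matrix-Tree Theorem of Duval, Klivans and Martin, with or without weights. Writing the boundary map in an integral basis of cycles factors the Laplacian, and both forms of the theorem follow by taking determinants. No relative homology is needed. We also give a direct proof of their description of the finely weighted Laplacian spectrum of a shifted complex. In place of the recursion through cones and near-cones, we exhibit an order on faces that makes the Laplacian triangular on the space of boundaries. The product formula for the spanning trees of a shifted complex follows.
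\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the proofs of the main theorems of Duval, Klivans and Martin \cite{DKM} on spanning trees of simplicial complexes.

\subsection{The case of graphs}

Let $L$ be the Laplacian of a connected graph on $n$ vertices, and let $Q$ be obtained by removing its last row and column. Kirchhoff's theorem says that the number of spanning trees is $\det Q$, and also that it is $1/n$ times the product of the nonzero eigenvalues of $L$. The two statements are linked by the identity $L=KQK^*$. Here ${}^*$ denotes transpose, the columns of $K$ are the vectors $e_i-e_n$ for $i<n$, and $\det K^*K=n$. These columns are an integral basis of the reduced $0$-cycles. We will use the same factorization in every dimension.

\subsection{Counting simplicial spanning trees}

Let $\Delta$ be a finite $d$-dimensional simplicial complex. For a set $T$ of $k$-faces, let $\Delta_T$ consist of $T$ and all faces of $\Delta$ of dimension less than $k$. We call $T$ a \emph{$k$-tree} if $\HH_k(\Delta_T)=0$ and $\HH_{k-1}(\Delta_T)$ is finite, where $\HH$ is reduced integral homology. The complex $\Delta$ is \emph{acyclic in positive codimension} (APC) if $\HH_k(\Delta)$ is finite for all $k<d$.

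Give each $d$-face $F$ an indeterminate weight $X_F$, and put
$$\tau_k(\Delta)=\sum_{k\text{-trees }T}|\HH_{k-1}(\Delta_T)|^2,\qquad
\hat\tau_d(\Delta)=\sum_{d\text{-trees }T}|\HH_{d-1}(\Delta_T)|^2\prod_{F\in T}X_F.$$
The \emph{weighted Laplacian} is $\hat L=\bd_dX\bd_d^*$, where $\bd_d$ is the top boundary matrix and $X=\diag(X_F)$. Write $\hat\pi_d(\Delta)$ for the product of its nonzero eigenvalues. The main theorem is the following \cite[Thms.~1.3 and~1.4]{DKM}.

\begin{theorem}[{\bf Simplicial Matrix-Tree Theorem}]\label{thm:SMTT}
Let $\Delta$ be an APC complex of dimension $d$.
\begin{enumerate}
\item The nonzero eigenvalues of $\hat L$ have product
$$\hat\pi_d(\Delta)=\frac{\hat\tau_d(\Delta)\,\tau_{d-1}(\Delta)}{|\HH_{d-2}(\Delta)|^2}.$$
\item If $U$ is a $(d-1)$-tree, and $\hat L_U$ is $\hat L$ without the rows and columns indexed by $U$, then
$$\hat\tau_d(\Delta)=\frac{|\HH_{d-2}(\Delta)|^2}{|\HH_{d-2}(\Delta_U)|^2}\det\hat L_U.$$
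\end{enumerate}
Both formulas also hold in the unweighted case, in which every $X_F=1$.
\end{theorem}

The proof in \cite{DKM} builds on work of Kalai \cite{Kalai} and Adin \cite{Adin}; see also Lyons \cite{Lyons}. It expands the Laplacian into minors of $\bd_d$ indexed by \emph{pairs} of trees, and identifies each minor with the order of a relative homology group. The long exact sequence of the pair is used once to decide which minors vanish and again to evaluate the rest, and two Euler characteristic computations control their sizes. Bernardi and Klivans \cite{BK} give a short proof of a version for rooted forests. Its weights are still orders of relative homology groups, which must be split into a tree factor and a root factor to reach Theorem~\ref{thm:SMTT}.

In Section~\ref{sec:SMTT} we split the matrix before taking any minors. Writing $\bd_d=KM$, where the columns of $K$ are an integral basis of the $(d-1)$-cycles, gives $\hat L=K(MXM^*)K^*$. The maximal minors of $M$ correspond to $d$-trees and those of $K$ to $(d-1)$-trees, so pairs of trees never arise. The only topological input is the definition of homology.

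The ingredients have precedents. The use of the Binet--Cauchy formula to produce squared torsion is Kalai's \cite{Kalai}. The maximal minors of $K$ were evaluated by Cappell and Miller \cite[\S2]{CM}, who treat the Laplacian separately, by Lyons's method; see also \cite{Cuts} on the lattice of cycles. Martin, Maxwell, Reiner and Wilson \cite[\S\S2, 5]{MMRW} factor $\bd_d$ through its image over a field to find the nonzero minors, and then evaluate these by the long exact sequence. Indices and covolumes of lattices appear in the treatments of Catanzaro, Chernyak and Klein \cite{CCK} and Piquerez \cite{Piq}. Our observation is that a single factorization over $\Zz$ gives both formulas, including their torsion factors.

\subsection{Shifted complexes}

Most of \cite{DKM} is devoted to shifted complexes, and there the saving is larger. Write $[p,q]=\{p,p+1,\dots,q\}$. A family $\family$ of subsets of $[p,q]$ is \emph{shifted} if it is closed under replacing an element of a member by a smaller element of $[p,q]$ not in that member. A \emph{critical pair} of $\family$ is a pair
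$$\bigl(G\cup t,\ G\cup(t+1)\bigr),\qquad t,t+1\notin G,\quad G\cup t\in\family,\quad G\cup(t+1)\notin\family,$$
where $t=q$ is allowed. Its \emph{long signature} is $(S,T)=(\{g\in G\colon g<t\},\,[p,t])$. Let $\lsg(\family)$ be the multiset of long signatures of all critical pairs.

The \emph{fine weighting} assigns to a multiset $F=\{v_1\le\dots\le v_m\}$ the monomials $x_F=x_{1,v_1}\cdots x_{m,v_m}$ and $X_F=x_F^2$ in indeterminates $x_{a,v}$. Put $X_{a,v}=x_{a,v}^2$, let $\Up$ be the substitution $x_{a,v}\mapsto x_{a+1,v}$, and define
$$z(S,T)=\sum_{j\in T}\frac{X_{S\cup j}}{\Up X_S}.$$
Unions in the subscript of a weight are always multiset unions.

Let $\Sigma$ be a $d$-dimensional complex, with set of $i$-faces $\Sigma_i$. Its \emph{algebraic finely weighted boundary matrix} $\boldsymbol{\partial}_i$ is obtained by multiplying the $(G,F)$ entry of $\bd_i$ by $\Up^{d-i}(x_F/\Up x_G)$. The next two statements are \cite[Thm.~1.5, as restated in \S8.3]{DKM} and \cite[Thm.~1.6]{DKM}.

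\begin{theorem}\label{thm:spectrum}
Let $\Sigma$ be a shifted complex of dimension $d$ on $[p,q]$, and let $0\le i\le d$. The nonzero eigenvalues of $\boldsymbol{\partial}_i\boldsymbol{\partial}_i^*$, with multiplicity, are $\Up^{d-i}z(S,T)$ for $(S,T)\in\lsg(\Sigma_i)$.
\end{theorem}

\begin{theorem}\label{thm:count}
Let $\Sigma$ be a shifted complex of dimension $d$ on $[p,q]$ that has a $d$-tree. Let $\Gamma=\{F\in\Sigma\colon p\notin F\}$ and $\Lambda=\{F\in\Gamma\colon F\cup p\in\Sigma\}$ be the deletion and link of $p$, regarded as shifted complexes on $[p+1,q]$. In the fine weighting,
$$\hat\tau_d(\Sigma)=\prod_{G\in\Lambda_{d-1}}X_{G\cup p}\prod_{(S,T)\in\lsg(\Gamma_d)}\frac{z(S,T\cup p)}{X_{1,p}}.$$
\end{theorem}

The existence of a $d$-tree is assumed implicitly in \cite{DKM}, and is necessary (Remark~\ref{rem:hyp}).

The original proof of Theorem~\ref{thm:spectrum} occupies \cite[\S\S6--8]{DKM} and extends the induction of Duval and Reiner \cite{DR}. It constructs eigenvectors of cones, passes to near-cones and pure skeletons, and matches the resulting recurrence with a second recurrence for critical pairs. Duval, Kook, Lee and Martin \cite{DKLM} later rederived a weighted tree enumerator for shifted complexes by adding one facet at a time and computing effective resistances, a method that bypasses the spectrum.

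Our proof, in Section~\ref{sec:spectrum}, uses no induction. We order the faces of dimension $i-1$ so that the Laplacian is triangular on the space of boundaries, and read off the $z(S,T)$ from the diagonal. The closest earlier argument that we know concerns threshold graphs, the one-dimensional case. Their Laplacians were made triangular through rank-one perturbations by Klee and Stamps \cite{KS1,KS2} and by Go, Khwa, Luo and Stamps \cite{GKLS}.

Theorem~\ref{thm:count} is deduced in Section~\ref{sec:count}, and two specializations appear in Section~\ref{sec:cor}. None of the works cited above is assumed in the proofs.

\section{Notation and definitions}

\subsection{Chains and trees}

Let $\Delta_k$ be the set of $k$-faces of $\Delta$, with $\Delta_{-1}=\{\emptyset\}$. Let $C_k$ be the group of integral $k$-chains and $Z_k=\ker\bd_k$ the subgroup of cycles. For $T\subseteq\Delta_k$, let $\Zz^T\subseteq C_k$ be the group of chains supported on $T$. By definition,
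\begin{equation}\label{eq:homology}
\HH_k(\Delta_T)=Z_k\cap\Zz^T,\qquad \HH_{k-1}(\Delta_T)=Z_{k-1}/\bd\Zz^T.
\end{equation}
For $k=-1$ we take \eqref{eq:homology} as a convention, so that the only $(-1)$-tree is $T=\emptyset$.

The definition of a tree in \cite{DKM} also asks that $|T|=|\Delta_k|-\tilde\beta_k+\tilde\beta_{k-1}$, where the Betti numbers are those of the $k$-skeleton. The right side is $\rank\bd_k+\tilde\beta_{k-1}=\rank Z_{k-1}$. The condition is therefore automatic, because for a $k$-tree $T$ the map $\bd$ embeds $\Zz^T$ in $Z_{k-1}$ with finite index.

\subsection{Linear algebra}

We use three standard facts about matrices.
\begin{enumerate}
\item[(A)] An integer matrix has zero kernel and finite cokernel if and only if it is square and nonsingular. The order of its cokernel is then the absolute value of its determinant.
\item[(B)] (Binet--Cauchy.) If $A$ has $r$ rows and $X=\diag(X_F)$, then $\det(AXA^*)=\sum_{|T|=r}(\det A_T)^2\prod_{F\in T}X_F$, where $A_T$ consists of the columns indexed by $T$.
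\item[(C)] The products $AB$ and $BA$ have the same nonzero eigenvalues, with multiplicity.
\end{enumerate}

\section{The Simplicial Matrix-Tree Theorem}\label{sec:SMTT}

Choose a $\Zz$-basis of $Z_{d-1}$, and factor $\bd_d$ as
$$C_d\xrightarrow{\ M\ }Z_{d-1}\xrightarrow{\ K\ }C_{d-1},$$
where $K$ is the inclusion. We regard $M$ and $K$ as integer matrices. For $T\subseteq\Delta_d$, let $M_T$ consist of the columns of $M$ indexed by $T$. For $U\subseteq\Delta_{d-1}$, let $K_U$ consist of the rows of $K$ \emph{not} indexed by $U$.

\begin{proposition}\label{prop:minors}
Let $\Delta$ be any complex of dimension $d$.
\begin{enumerate}
\item[(a)] $T$ is a $d$-tree if and only if $M_T$ is square and nonsingular. In that case $|\det M_T|=|\HH_{d-1}(\Delta_T)|$.
\item[(b)] Suppose that $\HH_{d-2}(\Delta)$ is finite. Then $U$ is a $(d-1)$-tree if and only if $K_U$ is square and nonsingular. In that case $|\det K_U|=|\HH_{d-2}(\Delta_U)|/|\HH_{d-2}(\Delta)|$.
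\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:homology}, the map $M_T\colon\Zz^T\to Z_{d-1}$ has kernel $\HH_d(\Delta_T)$ and cokernel $\HH_{d-1}(\Delta_T)$. The map $K_U\colon Z_{d-1}\to C_{d-1}/\Zz^U$ has kernel $\HH_{d-1}(\Delta_U)$ and cokernel
$$C_{d-1}/(Z_{d-1}+\Zz^U)\cong\bd C_{d-1}/\bd\Zz^U.$$
This is a subgroup of $Z_{d-2}/\bd\Zz^U=\HH_{d-2}(\Delta_U)$ of index $|\HH_{d-2}(\Delta)|$. Now apply~(A) to both maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SMTT}]
Put $Q=MXM^*$, so that $\hat L=KQK^*$. By (B) and Proposition~\ref{prop:minors},
\begin{equation}\label{eq:dets}
\det Q=\hat\tau_d(\Delta),\qquad \det K^*K=\frac{\tau_{d-1}(\Delta)}{|\HH_{d-2}(\Delta)|^2}.
\end{equation}
The columns of $K$ are independent, and so are the rows of $M$, because $\coker M=\HH_{d-1}(\Delta)$ is finite. Hence neither determinant is zero, even when $X=I$.

By (C), the nonzero eigenvalues of $\hat L$ are the eigenvalues of the invertible matrix $QK^*K$. Thus $\hat\pi_d(\Delta)=\det Q\cdot\det K^*K$, which is (1).

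If $U$ is a $(d-1)$-tree, then $\hat L_U=K_UQK_U^*$ is a product of square matrices. Thus $\det\hat L_U=(\det K_U)^2\det Q$, which is (2).
\end{proof}

\begin{remark}
The first equation of \eqref{eq:dets} holds for every complex. The rest of the proof needs only that $\HH_{d-1}(\Delta)$ and $\HH_{d-2}(\Delta)$ be finite, and it applies unchanged to finite cell complexes.
\end{remark}

\section{The spectrum of a shifted complex}\label{sec:spectrum}

Throughout this section, $\family$ is a shifted family of $(i+1)$-subsets of $[p,q]$, and scalars lie in the field $\Qq(x_{a,v})$. Every $i$-subset of $[p,q]$ is called a \emph{ridge}, whether or not it lies in a member of $\family$. Let $\bd$ be the boundary matrix with columns indexed by $\family$ and rows indexed by the ridges. We study
$$L(\family)=\bd X\bd^*Y^{-1},\qquad X=\diag(X_F)_{F\in\family},\quad Y=\diag(\Up X_G)_{G\text{ a ridge}}.$$

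We list each ridge in increasing order, and extend a chain $c=\sum_Gc(G)[G]$ to an alternating function on $i$-tuples of vertices. For $g\in G$, let $G_{g\to j}$ be the tuple obtained by writing $j$ in the place of $g$. In this notation the boundary and coboundary are
\begin{equation}\label{eq:bd}
(\bd a)(G)=\sum_ja(j,G),\qquad (\bd^*c)(j,G)=c(G)-\sum_{g\in G}c(G_{g\to j}),
\end{equation}
the latter for $G\cup j\in\family$. A cycle $c$ satisfies $\sum_{j=p}^qc(G_{g\to j})=0$ for all $g\in G$.

\subsection{Ordering the ridges}

For a ridge $G$, let $b(G)$ be the least integer $b\ge p$ with $b\notin G$ and $G\cup b\notin\family$. Then $b(G)\le q+1$. Since $\family$ is shifted,
\begin{equation}\label{eq:threshold}
G\cup j\in\family\iff j<b(G)\qquad(j\ge p,\ j\notin G).
\end{equation}
The \emph{word} of $G$ has positions $p,\dots,q+1$. It has the letter $1$ at the elements of $G$, the letter $2$ at $b(G)$, and the letter $0$ elsewhere. Order the ridges lexicographically by their words. We say that a chain \emph{vanishes after $G$} if it is zero on all ridges later than $G$.

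\begin{lemma}\label{lem:order}
Let $c$ be a cycle that vanishes after $G$. Let $b=b(G)$ and $g\in G$. Then
$$c(G_{g\to j})=0\quad\text{for }j<\min(g,b),\qquad\text{and}\qquad\sum_{g\le j<b}c(G_{g\to j})=0.$$
\end{lemma}

\begin{proof}
It suffices to show that $c(G_{g\to j})=0$ whenever $j<\min(g,b)$ or $g<b\le j$. Indeed, the displayed sum is empty if $g>b$, and otherwise it is what then remains of the cycle condition.

If $j\in G$, the tuple $G_{g\to j}$ has a repeated entry. So let $j\notin G$; we show that $G'=(G\sm g)\cup j$ is later than $G$. The two sets agree below $m=\min(g,j)$, and $m<b$. If $b(G')\le m$, then the words first differ at $b(G')$, where $G'$ has the letter $2$. This covers the case $g<b\le j$, since there $G'\cup g=G\cup j\notin\family$. In the remaining case $m=j<b(G')$, and the words first differ at $j$, where $G$ has $0$ and $G'$ has $1$.
\end{proof}

\subsection{Critical ridges}

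Call a ridge $G$ \emph{critical} if $t=b(G)-1$ satisfies $t\ge p$ and $t\notin G$. By \eqref{eq:threshold}, the map $G\mapsto(G\cup t,\,G\cup(t+1))$ is a bijection from critical ridges to critical pairs. The \emph{last ridge} of a nonzero chain is the latest ridge in its support.

\begin{proposition}\label{prop:basis}
The space $\im\bd$ has a basis $\{c_G\}$, indexed by the critical ridges, in which $c_G$ has last ridge $G$.
\end{proposition}

\begin{proof}
By Gaussian elimination, $\im\bd$ has a basis with distinct last ridges. Let $c$ be a member of it, with last ridge $G$. Then $G$ lies in a member of $\family$, so $t=b(G)-1\ge p$. If $t$ were in $G$, the sum in Lemma~\ref{lem:order} for $g=t$ would give $c(G)=0$. Hence $G$ is critical.

To see that every critical ridge occurs, we count critical pairs as in \cite[\S8.2]{DKM}. Let $\deg t$ be the number of members of $\family$ containing $t$. Replacing $t+1$ by $t$ injects the members containing $t+1$ but not $t$ into those containing $t$ but not $t+1$. The members missed correspond to the critical pairs $(G\cup t,G\cup(t+1))$, so there are $\deg t-\deg(t+1)$ of these. Summing over $t$ gives $\deg p$ critical pairs in all. On the other hand, the boundaries of the members $F$ containing $p$ are independent, since $F\sm p$ occurs in only one of them. Thus $\dim\im\bd\ge\deg p$.
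\end{proof}

\subsection{Triangularity}

We need one property of the fine weighting. If no element of the multiset $R$ is smaller than an element of $S\cup j$, then
\begin{equation}\label{eq:cancel}
\frac{X_{S\cup j\cup R}}{\Up X_{S\cup R}}=\frac{X_{S\cup j}}{\Up X_S},
\end{equation}
because $R$ contributes the same variables to the numerator and the denominator on the left. Write $G_{<v}$ and $G_{>v}$ for the parts of $G$ below and above $v$, and put
$$z_G=z\bigl(G_{<b(G)},\,[p,b(G)-1]\bigr).$$
If $G$ is critical, then $z_G=z(S,T)\ne0$, where $(S,T)$ is the long signature of the corresponding critical pair.

\begin{proposition}\label{prop:diagonal}
If a cycle $c$ vanishes after $G$, then $(L(\family)c)(G)=z_G\,c(G)$.
\end{proposition}

\begin{proof}
Let $b=b(G)$. By \eqref{eq:bd} and \eqref{eq:threshold},
$$(L(\family)c)(G)=\sum_{p\le j<b}X_{G\cup j}\Biggl(\frac{c(G)}{\Up X_G}-\sum_{g\in G}\frac{c(G_{g\to j})}{\Up X_{(G\sm g)\cup j}}\Biggr).$$
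We have included the indices $j\in G$, for which the expression in parentheses is zero. The first terms add up to $z_G\,c(G)$, by \eqref{eq:cancel} with $R=G_{>b}$.

Now fix $g\in G$. By Lemma~\ref{lem:order}, only the indices with $g\le j<b$ contribute. For these, \eqref{eq:cancel} with $R=G_{>g}\cup j$ gives
$$\frac{X_{G\cup j}}{\Up X_{(G\sm g)\cup j}}=\frac{X_{G_{<g}\cup g}}{\Up X_{G_{<g}}},$$
which does not depend on $j$. The contribution of $g$ is therefore a multiple of $\sum_{g\le j<b}c(G_{g\to j})$, which is zero by the same lemma.
\end{proof}

\begin{proposition}\label{prop:spectrum}
The nonzero eigenvalues of $L(\family)$, with multiplicity, are $z(S,T)$ for $(S,T)\in\lsg(\family)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:diagonal} to $c_G$, at $G$ and at every later ridge. It shows that the boundary $L(\family)c_G-z_Gc_G$ is supported on ridges earlier than $G$, so it is a combination of earlier basis vectors. Hence $L(\family)$ is triangular on $\im\bd$, with one diagonal entry $z_G$ for each critical ridge. Since $L(\family)$ maps every chain into $\im\bd$, its other eigenvalues are zero.
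\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Take $\family=\Sigma_i$ and $y=\diag(\Up x_G)$, so that $Y=y^2$. Up to zero rows and columns for the ridges outside $\Sigma$,
$$\boldsymbol{\partial}_i\boldsymbol{\partial}_i^*=\Up^{d-i}\bigl(y^{-1}\bd X\bd^*y^{-1}\bigr)=\Up^{d-i}\bigl(y^{-1}L(\family)\,y\bigr).$$
Since $\Up$ is a field embedding, the theorem follows from Proposition~\ref{prop:spectrum}.
\end{proof}

\begin{example}
The equatorial bipyramid, the running example of \cite{DKM}, has facets $123$, $124$, $125$, $134$, $135$, $234$, $235$. The table lists its ridges in increasing order, down the left half and then down the right, with $z_G$ shown for the critical ones.
$$\begin{array}{ccc|ccc}
G&\text{word}&z_G&G&\text{word}&z_G\\ \hline
34&001120& &14&100120& \\
35&001210& &15&100210&z(1,123)\\
24&010120& &13&101002&z(13,12345)\\
25&010210&z(2,123)&12&110002&z(12,12345)\\
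23&011002&z(23,12345)&45&200110&
\end{array}$$
These are the five eigenvalues found recursively in \cite[\S8.4]{DKM}.
\end{example}

\section{Spanning trees of shifted complexes}\label{sec:count}

For a shifted complex there is an explicit basis of cycles, in which the matrix $Q$ of Section~\ref{sec:SMTT} is easy to write down.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For $G\in\Gamma_{d-1}$, the cycle $\bd[G\cup p]$ is $[G]$ plus a combination of sets containing $p$, and these sets are faces of $\Sigma$ by shiftedness. A cycle supported on faces containing $p$ is zero, because the boundaries of such faces are independent. Hence the cycles $\bd[G\cup p]$ form a $\Zz$-basis of $Z_{d-1}$, and the coordinates of a cycle are its coefficients on $\Gamma_{d-1}$. In this basis, $M$ consists of the rows of $\bd_d$ indexed by $\Gamma_{d-1}$.

Since $\Sigma$ has a $d$-tree, no row of $M$ is zero. So each $G\in\Gamma_{d-1}$ lies in a $d$-face, and $G\cup p\in\Sigma$ by shiftedness. Thus $\Gamma_{d-1}=\Lambda_{d-1}$ and $M=[\,I\mid\bd'\,]$, where $\bd'$ is the boundary matrix of $\Gamma_d$. Let $X'=\diag(X_F)_{F\in\Gamma_d}$ and $Y=\diag(\Up X_G)_{G\in\Lambda_{d-1}}$. As $X_{G\cup p}=X_{1,p}\,\Up X_G$, we have
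$$Q=X_{1,p}Y+\bd'X'(\bd')^*=\Bigl(I+\frac{L'}{X_{1,p}}\Bigr)X_{1,p}Y,$$
where $L'=\bd'X'(\bd')^*Y^{-1}$ agrees with $L(\Gamma_d)$ up to zero rows and columns. By \eqref{eq:dets} and Proposition~\ref{prop:spectrum},
$$\hat\tau_d(\Sigma)=\det Q=\prod_{G\in\Lambda_{d-1}}X_{G\cup p}\prod_{(S,T)\in\lsg(\Gamma_d)}\frac{X_{1,p}+z(S,T)}{X_{1,p}}.$$
Finally, $X_{1,p}=X_{S\cup p}/\Up X_S$, so $X_{1,p}+z(S,T)=z(S,T\cup p)$.
\end{proof}

The same identity for $X_{1,p}$ rewrites the factor indexed by $(S,T)$ as $\sum_{j\in T\cup p}X_{S\cup j}/X_{S\cup p}$, which is the second form given in \cite{DKM}.

\begin{remark}\label{rem:hyp}
An APC complex has a $d$-tree, because the rows of $M$ are independent. So does a pure shifted complex, because then $M=[\,I\mid\bd'\,]$ as above. A nonpure shifted complex need not have one: consider the edge $12$ together with the isolated vertex $3$. In that situation $\hat\tau_d(\Sigma)=0$, while the product in Theorem~\ref{thm:count} is nonzero. The theorem therefore covers every shifted complex for which the formula is true.
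\end{remark}

\section{Corollaries}\label{sec:cor}

Take $p=1$ and set every $x_{a,v}=1$, so that $z(S,T)$ becomes $|T|$. Two earlier theorems result, as noted in \cite{DKM}.

By Proposition~\ref{prop:spectrum} and the count in the proof of Proposition~\ref{prop:basis}, each positive integer $t$ has multiplicity $\deg t-\deg(t+1)$ as an eigenvalue of the unweighted Laplacian of a shifted family, and there are no other nonzero eigenvalues. The nonzero spectrum is thus the conjugate of the degree sequence, which is the theorem of Duval and Reiner \cite{DR}.

If $\Sigma$ is the $d$-skeleton of the simplex on $[1,n]$, then the long signatures of $\Gamma_d$ are the pairs $(S,[2,n])$ with $S$ a $d$-subset of $[2,n-1]$. Each contributes a factor $n$ in Theorem~\ref{thm:count}. This gives Kalai's formula $\tau_d(\Sigma)=n^{\binom{n-2}{d}}$ \cite{Kalai}.

\end{document}
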